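\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\def\co{\colon\thinspace}

\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\rme}{\mathrm e}
\newcommand{\rmi}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\hS}{\widehat{\Sigma}}
\newcommand{\tS}{\widetilde{\Sigma}}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Pages of open books and the Weinstein conjecture]
{Symplectic cohomology of the page and the Weinstein conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every contact form on a contact open book has a contractible
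periodic Reeb orbit if some cohomology class of the page dies in
$S^1$-equivariant symplectic cohomology. The monodromy is arbitrary, and the
period satisfies a sharp bound. This contains the theorem of D\"orner, Geiges
and Zehmisch and applies, for instance, to flexible pages and to pages with a
dilation. Together with a second criterion it covers all open books whose page
is the cotangent disc bundle of a closed manifold.
\end{abstract}

\maketitle

\section{Introduction}
The Weinstein conjecture~\cite{wein79} predicts that every Reeb vector field on
a closed manifold has a periodic orbit. In dimension~$3$ it was proved by
Hofer~\cite{hofe93} for overtwisted contact structures, by
Abbas--Cieliebak--Hofer~\cite{ach05} for those supported by a planar open book,
and by Taubes~\cite{taub07} in general. In higher dimensions it is open. Since
all closed contact manifolds have supporting open books~\cite{giro02}, one may
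ask which pages force a periodic orbit, whatever the monodromy.

D\"orner--Geiges--Zehmisch~\cite{dgz14} found a contractible periodic orbit
whenever the binding is a hypersurface of restricted contact type in a
subcritical Stein manifold, and hence for all subcritical pages. They also
treated powers of the Dehn twist on the cotangent bundles of $S^2$ and~$S^3$.
The underlying cobordism method was freed from semi-positivity assumptions by
Suhr--Zehmisch~\cite{suze17}, where it yields nullhomologous Reeb links. The
conjecture has since been verified for iterated planar open books, see
\cite{acmo22,mozh}; there the orbit need not be contractible. Criteria that
involve the monodromy can be found in \cite{dgz17} and in the work of
Colin--Honda--Tian~\cite{cht}. As far as we know, the case of flexible pages,
whose topology was studied by Bowden--Crowley~\cite{bocr}, has remained open.

In this paper the embedding hypothesis of \cite{dgz14} is replaced by a much
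weaker, intrinsic one. That hypothesis implies that the symplectic cohomology
of the page vanishes. We only require a single class, of any degree, to die in
equivariant symplectic cohomology (Theorem~\ref{thm:main}). This condition goes
back to Viterbo~\cite{vite99}, who used it to find Reeb orbits on the boundary
of a Liouville domain. It holds for flexible domains, for many Milnor fibres,
and for every connected Liouville domain of dimension at least~$4$ after a
$1$-handle has been attached. A second criterion (Theorem~\ref{thm:disc}) is
designed for pages with infinite fundamental group. The two combine to settle
the case of all cotangent bundles (Corollary~\ref{cor:cotangent}).

We do not prove the Weinstein conjecture in general. Our orbits are
contractible, and for that conclusion some assumption on the page is
unavoidable, see Section~\ref{section:examples}.

The proofs use Floer theory in the symplectisation and need no virtual
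techniques. We view the symplectisation, away from its negative half, as a
fibration over~$\C$; this is a variant of the cobordism in~\cite{dgz14}. That
Floer theory is available there in the absence of contractible Reeb orbits is
an idea we take from Albers--Fuchs--Merry~\cite{afm15}, cf.~\cite{cioa18}. The
comparison of fibre and total space is modelled on the treatment of Lefschetz
fibrations by Seidel--Solomon~\cite[Section~7]{seso12}, and Lagrangians over
plane curves are handled as by Biran--Cornea~\cite{bico13}.

\section{The main theorems}
\label{section:main}
Let $(M,\xi)$ be a closed, connected contact manifold of dimension
$2n+1\geq 5$ with a supporting open book. Its page may be regarded as a
Liouville domain $(\Sigma,\lambda)$ with boundary the binding~$B$, and its
monodromy as a symplectomorphism $\phi$ supported in the interior of~$\Sigma$.
From these data one recovers $(M,\xi)$ by Giroux's construction, see
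\cite{giro02} and \cite[Section~3]{dgz14}. We write $\alpha_0$ for the
resulting contact form, which is described in Section~\ref{section:model}, and
we set $\alpha_B=\lambda|_{TB}$.

Fix a coefficient field. If $a>0$ is not the period of a Reeb orbit
of~$\alpha_B$, let $SH^{<a}_{S^1}(\Sigma)$ be the $S^1$-equivariant Floer group
of a Hamiltonian of slope~$a$. We use the version in~\cite{booa17}, which is a
direct limit over the approximations $S^{2N+1}$ of~$ES^1$. (It is called
homology there; gradings will play no role.) The constant orbits give a map
\[ \iota_a\co H^*(\Sigma)\otimes H_*(\CP^{\infty})\longrightarrow
SH^{<a}_{S^1}(\Sigma),\]
and in the limit $a\to\infty$ a map $\iota$ to $SH_{S^1}(\Sigma)$. The number
\[ c(\Sigma):=\inf\{a\co \iota_a\ \text{is not injective}\}\]
is finite precisely when $\iota$ is not injective.

\begin{thm}
\label{thm:main}
Suppose that $\iota$ is not injective for some coefficient field. Then every
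contact form $f\alpha_0$, $f\co M\to\R^+$, has a contractible periodic Reeb
orbit of period at most $c(\Sigma)\cdot\max f$.
\end{thm}

Write $\iota'\co H^*(\Sigma)\to SH^*(\Sigma)$ for the non-equivariant map. The
natural map $SH^*(\Sigma)\to SH_{S^1}(\Sigma)$ sends $\iota'(b)$ to
$\iota(b\otimes[\mathrm{pt}])$, and by the Gysin sequence it annihilates the
image of the BV operator~$\Delta$. So the theorem applies if
\begin{equation}
\label{eqn:star}
\iota'(b)=\Delta x\quad\text{for some $0\neq b\in H^*(\Sigma)$ and
$x\in SH^*(\Sigma)$},
\end{equation}
and in particular if $\iota'$ is not injective.

By a \emph{Lagrangian disc} in $\Sigma$ we mean a properly embedded one that is
tangent to the Liouville vector field near its boundary. Let $\tS$ be the
universal cover of~$\Sigma$. We call a Lagrangian disc $L$ \emph{mobile} if a
lift of $L$ can be moved off any given compact subset of $\tS$ by the lift of
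an isotopy of $L$ through Lagrangian discs.

\begin{thm}
\label{thm:disc}
Suppose that the preimage of $B$ in $\tS$ is connected, and that $\Sigma$
contains a mobile Lagrangian disc which is non-zero in $H_n(\Sigma,B;\Z_2)$.
Then every contact form for $\xi$ has a contractible periodic Reeb orbit.
\end{thm}

The connectedness assumption holds for all Weinstein pages, since these are
built on $B$ with handles of index at least $n\geq 2$.

\begin{cor}
\label{cor:cotangent}
If the page is the cotangent disc bundle $D^*Q$ of a closed manifold~$Q$, then
every contact form for $\xi$ has a contractible periodic Reeb orbit.
\end{cor}

\section{A model for the symplectisation}
\label{section:model}
Let $\hS$ be the completion of~$\Sigma$, and $r$ the radial coordinate, so that
$\lambda=r\alpha_B$ on $B\times(0,\infty)\subset\hS$. We set $r=0$ on the rest
of~$\hS$. Choose $r_0<1$ such that $\phi$ is supported in $\{r<r_0\}$. On the
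mapping torus
\[ P=\hS\times[0,2\pi]\,/\,(x,2\pi)\sim(\phi(x),0)\]
we have the $1$-form $\Lambda=\lambda+\beta(\theta)(\phi^*\lambda-\lambda)$,
where $\beta=0$ on $[0,3\pi/4]$ and $\beta=1$ on $[5\pi/4,2\pi]$. Define a
vector field $Y$ on $P$ by $i_Yd\Lambda=0$ and $d\theta(Y)=1$. The function
$\Lambda(Y)$ has compact support; fix $K>\max|\Lambda(Y)|$.

Write $p$ for the coordinate on $(0,\infty)$ and put
$z=\sqrt{2p}\,\rme^{\rmi\theta}$. This specifies the gluing in
\[ X^{\circ}=\bigl(P\times(0,\infty)\bigr)\cup\bigl(\{r>r_0\}\times\C\bigr).\]
On $X^{\circ}$ we set $\mu=\Lambda+p\,d\theta$ and $\omega=d\mu$. Let
$g\co[0,1]\to[0,K]$ be smooth and concave, with $g=K$ near $[0,r_0]$ and
$g(1)=0$. The contact manifold of Giroux's construction is
\[ M=\{r\leq 1,\ p=g(r)\},\qquad \alpha_0=\mu|_{TM}.\]
Put $X_+=X^{\circ}\setminus\{r<1,\ p<g(r)\}$ and $R=\sqrt{2K}$.

\begin{prop}
\label{prop:model}
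The form $\omega$ is symplectic, and the flow of the Liouville vector field $Z$
of $\mu$ identifies $X_+$ with the positive half of the symplectisation of
$(M,\alpha_0)$. Moreover:
\begin{itemize}
\item[(i)] The set $\{r\geq 1\}\cup\{|z|>R,\ \re z>0\}$ is identified with the
corresponding subset of $\hS\times\C$, equipped with the product Liouville
form.
\item[(ii)] Over $\{|z|>R\}$ the map $z$ is a symplectic fibration with
fibre~$\hS$, and $dz$ maps the $\omega$-orthogonal complement of the fibre
symplectically to~$\C$.
\item[(iii)] Over $\{|z|>R\}$ the vector field $Z$ projects pointwise to a
positive multiple of the radial vector field.
\end{itemize}
\end{prop}

\begin{proof}
We have $i_Y\omega=-dp$ and $i_{\partial_p}\omega=d\theta$, and $\omega$
restricts to $d\lambda$ on the fibres. So $\omega$ is symplectic and (ii)
holds. Statement (i) follows from the choice of~$\beta$. The same formulae give
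$d\theta(Z)=0$ and $dp(Z)=p+\Lambda(Y)$, which proves~(iii).

On $\{r>r_0\}$ we have $Z=r\partial_r+p\partial_p$, and $g-rg'>0$. Hence $Z$ is
everywhere transverse to $M$ and points into~$X_+$. Its forward flow is
complete on~$X_+$, because $r$ and $p$ grow at most exponentially. A backward
flow line that remained in $X_+$ would eventually stay in
$\{r\leq r_0,\ p\geq K\}$. This is impossible, since $p$ decreases there at a
definite rate.
\end{proof}

Let $(X,\mu)$ be the full symplectisation, containing~$X_+$. Extend $z$ to a
continuous function on $X$ with $|z|\leq R$ on $X\setminus X_+$. Sets such as
$\{r\geq 1\}$ are understood to be subsets of~$X_+$.

Given a contact form $\alpha=f\alpha_0$, we shall always scale it so that
$\max f<1$. Write $X=\R\times M$ with $\mu=\rme^{\tau}\alpha$. Then
$Z=\partial_{\tau}$, and the \emph{negative end} $\{\tau\leq 0\}$ is disjoint
from~$X_+$. We fix a compatible, $\tau$-invariant almost complex structure
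$J_{\alpha}$ that preserves $\xi$ and sends $\partial_{\tau}$ to the Reeb
vector field~$R_{\alpha}$.

\section{A compactness theorem}
\label{section:compact}
Hamiltonian vector fields are defined by $i_{X_H}\omega=-dH$. We consider
Floer's equation
\begin{equation}
\label{eqn:floer}
\partial_su+J(\partial_tu-X_H)=0,
\end{equation}
where $H$ and the compatible almost complex structure $J$ may depend on
$(s,t)$. The energy of $u$ is $\int\omega(\partial_su,J\partial_su)\,ds\,dt$.
The limit of $u$ at $s=+\infty$ is its \emph{input}, and that at $s=-\infty$
its \emph{output}. The Floer differential thus increases the action
$-\int x^*\mu+\int H\,dt$.

Let $(W,d\mu)$ be an exact symplectic manifold with the negative end described
above. We consider data $(H,J)$ in a $C^{\infty}_{\mathrm{loc}}$-bounded
family, uniformly in~$(s,t)$, with $J=J_{\alpha}$ and $H=\eps\rme^{\tau}$ on
the negative end. There are two cases.
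\begin{itemize}
\item[(a)] $W=X$ and $\eps>0$. The maps $u$ are defined on $\R\times\R/\Z$ and
are asymptotic to contractible orbits in $\{\tau>0\}$.
\item[(b)] $\eps=0$. The maps $u$ are defined on $\R\times[0,1]$, with boundary
on properly embedded exact Lagrangians. These Lagrangians and the asymptotic
limits lie outside the negative end.
\end{itemize}
The next result is close to those in \cite{afm15,cioa18}. We include a proof
because we need the bound on the period.

\begin{prop}
\label{prop:compact}
Assume that $\alpha$ has no contractible periodic Reeb orbit of period at most
$E+\eps$. Let $u_{\nu}$ be solutions of energy at most~$E$, all contained in
the union of the negative end and one compact set. Then the $u_{\nu}$ have
uniformly bounded gradients and stay in a compact set.
\end{prop}

\begin{proof}
On the preimage $\Omega$ of the negative end, which is compact, write a
solution as $u=(\tau,y)$. Equation \eqref{eqn:floer} gives
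\[ \partial_s\tau=\alpha(\partial_ty)-\eps,\qquad
\partial_t\tau=-\alpha(\partial_sy).\]
It also gives $y^*d\alpha\geq 0$, with equality only where $dy$ takes values in
$\R R_{\alpha}$. For any function~$\varphi$,
\[ d\bigl(\varphi(\tau)(y^*\alpha-\eps\,dt)\bigr)=
\varphi'(\tau)|\nabla\tau|^2\,ds\wedge dt+\varphi(\tau)\,y^*d\alpha.\]
For $\varphi=\exp$ this is the energy density. By Stokes's theorem, its
integral over $\Omega$ is the same for all $\varphi$ that agree with $\exp$
near~$0$. By approximation,
\begin{equation}
\label{eqn:hofer}
\int_{\Omega}\varphi'(\tau)|\nabla\tau|^2\,ds\wedge dt+
\varphi(\tau)\,y^*d\alpha\leq E
\end{equation}
for all smooth non-decreasing $\varphi\co\R\to[0,1]$.

Measure gradients in a metric that is $\tau$-invariant on the negative end, and
suppose they are unbounded. We rescale in the usual way. After passing to a
subsequence, there are two possibilities.

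If the images of the rescaling points tend to $\tau=-\infty$, then after
translations in $\tau$ we obtain a non-constant $J_{\alpha}$-holomorphic plane
$(\tau,y)$ in $\R\times M$. By \eqref{eqn:hofer} it has finite Hofer energy,
and $T:=\int y^*d\alpha\leq E$. By Hofer's theorem~\cite[Theorem~31]{hofe93},
whose proof works in any dimension, $T$ is positive and a sequence of circles
in this plane converges to a $T$-periodic Reeb orbit. That orbit is
contractible, contrary to our assumption.

Otherwise we obtain a non-constant holomorphic plane or half-plane in $W$ of
finite area. The length-area inequality gives circles or semicircles, with
radii tending to infinity, whose images have length tending to zero in the
metric $\omega(\cdot,J\cdot)$. In this metric $|\mu|=\rme^{\tau/2}$ on the
negative end, so $\mu$ is bounded along the curve. Stokes's theorem and the
exactness of the Lagrangians now show that the area is zero. This contradiction
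establishes the gradient bound.

In case (b) we are done, since every point of the strip is at distance at
most~$1$ from the boundary. In case (a), suppose that
$\min\tau\circ u_{\nu}\to-\infty$. By the gradient bound, the minima of the
functions $s\mapsto\int\tau(u_{\nu}(s,t))\,dt$ also tend to~$-\infty$. We may
assume that they are attained at $s=0$. After translations in~$\tau$, a
subsequence converges to a solution $(\tau,y)$ in $\R\times M$ for the data
$(\eps\rme^{\tau},J_{\alpha})$, with bounded gradient and
$\int y^*d\alpha\leq E$.

The function $T(s)=\int y(s,\cdot)^*\alpha$ is non-decreasing, and $T(0)=\eps$
because the mean value of $\tau$ is critical at $s=0$. So $T(s)$ tends to some
$T\in[\eps,\eps+E]$ as $s\to\infty$. Translating in $s$ and $\tau$ and passing
to a limit once more, we obtain a solution with $y^*d\alpha=0$ and
$\int y(0,\cdot)^*\alpha=T$. The contractible loop $y(0,\cdot)$ is tangent to
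$\R R_{\alpha}$, so it is homotopic to a $T$-periodic Reeb orbit. This is again
a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{section:proof}
Let $T_{\alpha}\in(0,\infty]$ be the least period of a contractible Reeb orbit
of $\alpha=f\alpha_0$; if finite, it is attained by the Arzel\`a--Ascoli
theorem. Suppose that $T_{\alpha}>c(\Sigma)\max f$. Scale $\alpha$ so that
$\max f<1$ and $T_{\alpha}>c(\Sigma)$. Choose $a$ and $\kappa>1$ such that
$\iota_a$ is not injective and $\kappa a<T_{\alpha}$.

\subsection{The Floer complex of the page}
Let $\sigma$ be a Morse function on $\hS$ that equals $r$ near $\{r\geq 1\}$.
The number $\eps\in(0,2\pi)$ will be chosen small. Let $h$ equal $\eps\sigma$
near~$\Sigma$, and let it be a convex function of $r$ on $\{r\geq 1\}$, linear
of slope $a$ on $\{r\geq\kappa\}$. The actions $h-rh'$ of its non-constant
$1$-periodic orbits lie in $[-\kappa a,\eps-T_B]$, where $T_B>0$ is the least
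period of a Reeb orbit of~$\alpha_B$.

We recall the equivariant complex from \cite[Section~2]{booa17}. One perturbs
$h$ slightly, inside $\{1<r<\kappa\}$, to an $S^1$-invariant family
$h_{\zeta,t}$, $\zeta\in S^{2N+1}$. One also chooses a generic invariant family
$j_{\zeta,t}$ of almost complex structures, of contact type near $r=1$ and on
$\{r\geq\kappa\}$. The complex $C_{\Sigma}$ has a generator $(x,k)$ for each
$1$-periodic orbit $x$ and each $k\in\{0,\ldots,N\}$. Its differential counts
pairs $(u,\zeta)$, where $\zeta(s)$ is a gradient line of the lift of a perfect
Morse function on~$\CP^N$, and $u$ solves \eqref{eqn:floer} for
$(h_{\zeta(s),t},j_{\zeta(s),t})$. The differential does not increase~$k$, and
the part that preserves $k$ is an ordinary Floer differential.

The constant orbits span a subcomplex $C^0_{\Sigma}$ with homology
$H^*(\Sigma)\otimes H_*(\CP^N)$, and its inclusion induces $\iota_a$ in the
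limit $N\to\infty$. We may therefore fix $N$ such that
\begin{equation}
\label{eqn:noninj}
H(C^0_{\Sigma})\longrightarrow H(C_{\Sigma})\quad\text{is not injective}.
\end{equation}

Put $w=R+2\in\C$, and identify $\hS$ with the fibre $\Sigma_w=\{z=w\}\subset X$.
From now on we retain only those orbits that are contractible in~$X$. They span
a direct summand containing~$C^0_{\Sigma}$, so \eqref{eqn:noninj} is
unaffected.

\subsection{The Floer data on $X$}
Set $G=|z-w|^2/2$ and $U=\hS\times\{|z-w|\leq 1\}\subset X$. Let
$\overline{\sigma}$ be a non-decreasing function of $r$ that is constant near
$\{r\leq r_0\}$ and equals $r$ near $\{r\geq 1\}$. Choose a Morse function $F$
on~$X$, independent of~$\eps$, as follows.
\begin{itemize}
\item[(F1)] $F=\sigma+G$ on $U\cup\{r\geq 1\}$.
\item[(F2)] $F=\overline{\sigma}+G$ on $\{|z|\geq R+4\}$.
\item[(F3)] $F=\rme^{\tau}$ on the negative end.
\end{itemize}
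The complement $O$ of these three regions is open and relatively compact. All
critical points of $F$ lie in $\Sigma_w\cup O$.

For small $\eps$, all $1$-periodic orbits of $\eps F$ are constant and
non-degenerate. Indeed, on the negative end the time-$1$ map is the time-$\eps$
Reeb flow. Where $r$ is large, it preserves $r$ and acts on $B$ by the
time-$\eps$ Reeb flow. Where $G$ is large, it rotates $z$ about $w$ through the
angle~$\eps$, by Proposition~\ref{prop:model}~(ii). So the $1$-periodic orbits
lie in a fixed compact set, on which $\eps F$ is $C^2$-small.

Define $H_{\zeta,t}$ to be $h_{\zeta,t}+\eps G$ on $\{r\geq 1\}$, and $\eps F$
elsewhere. Its $1$-periodic orbits are those of $h$ in~$\Sigma_w$, together
with the critical points of $F$ in~$O$. Choose an invariant family
$J_{\zeta,t}$ of compatible almost complex structures with these properties:
\begin{itemize}
\item[(J1)] $J_{\zeta,t}=j_{\zeta,t}\oplus\rmi$ on $U\cup\{r\geq 1\}$.
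\item[(J2)] The function $z$ is holomorphic on $\{|z|\geq R+4\}$.
\item[(J3)] $J_{\zeta,t}=J_{\alpha}$ on the negative end.
\end{itemize}
Condition (J2) can be met by Proposition~\ref{prop:model}~(ii).

\subsection{Floer cylinders in $X$}
For a Floer cylinder $u$ put $v=z\circ u-w$. This is a continuous function.
Wherever $u$ lies in $U$ or in $\{|z|\geq R+4\}$, it satisfies
\begin{equation}
\label{eqn:normal}
\partial_sv+\rmi\partial_tv+\eps v=0,
\end{equation}
which says that $\rme^{\eps s}v$ is holomorphic.

\begin{lem}
\label{lem:fibre}
If the output of $u$ lies in $\Sigma_w$, then $u$ is contained in~$\Sigma_w$.
\end{lem}

\begin{proof}
Suppose that $v\not\equiv 0$. Equation \eqref{eqn:normal} holds near every zero
of~$v$, so all zeros are isolated and count positively. We use the coordinate
$q=\rme^{2\pi(s+\rmi t)}$. Near $q=0$ the function $\rme^{\eps s}v$ is
holomorphic and tends to zero. Hence $v(s,\cdot)$ has winding number
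$k_-\geq 1$ for $s\ll 0$.

Let $k_+$ be the winding number for $s\gg 0$. If the input is a critical point
in~$O$, then $k_+=0$. If the input lies in~$\Sigma_w$, then $\rme^{\eps s}v$ is
holomorphic near $q=\infty$ and bounded by $|q|^{\eps/2\pi}$. It therefore
extends holomorphically over~$\infty$, and $k_+\leq 0$. In either case the
number $k_+-k_-$ of zeros is negative, which is absurd.
\end{proof}

\begin{lem}
\label{lem:complex}
For small $\eps$, a small perturbation of $h$, and $J$ generic on~$O$, the
contractible orbits of $H$ generate an equivariant Floer complex~$C$. The
constant orbits span a subcomplex~$C^0$, the critical points in $O$ span a
subcomplex $D\subset C^0$, and
\[ C/D=C_{\Sigma},\qquad C^0/D=C^0_{\Sigma}.\]
\end{lem}

\begin{proof}
We begin with compactness. On $\{r\geq\kappa\}$ the equation splits, so the
usual maximum principle keeps $u$ out of $\{r>\kappa\}$. Where $|v|>2R+6$, the
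function $\log|v|$ is harmonic by~\eqref{eqn:normal}; hence $|v|\leq 2R+6$.
Thus all cylinders lie in the union of the negative end and a compact set.

The energy of a cylinder is the difference of the actions of output and input,
up to an error that tends to zero with the perturbation of~$h$. Constant orbits
have action of order~$\eps$. So we can arrange an energy bound $E$ with
$E+\eps<T_{\alpha}$, and Proposition~\ref{prop:compact} shows that the moduli
spaces are compact up to breaking. Since the non-constant orbits have action
below $-T_B/2$, no cylinder has constant input and non-constant output.

Next we check transversality. Along a cylinder in~$\Sigma_w$, the linearised
operator is the direct sum of the one in $\hS$ and the operator
in~\eqref{eqn:normal}. The latter is complex linear, and invertible because
$0<\eps<2\pi$. So the cylinder is regular in~$X$, with the same index and sign
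as in~$\hS$. By Lemma~\ref{lem:fibre}, every other cylinder has its output
in~$O$, where $J$ is unconstrained. Such cylinders are regular for generic~$J$
by the standard argument~\cite{fhs95,booa17}.

Hence $C$ is a complex and $C^0$ a subcomplex. The statements about $D$ follow
from Lemma~\ref{lem:fibre}.
\end{proof}

\subsection{The constant orbits}

\begin{lem}
\label{lem:acyclic}
The complex $C^0$ is acyclic.
\end{lem}

\begin{proof}
In view of the finite filtration by~$k$, it suffices to treat the ordinary
Floer differential. A cylinder between constant orbits does not enter
$\{r>1\}$. This follows from the integrated maximum
principle~\cite[Lemma~7.2]{abse10}, applied to the $\hS$-component of~$u$, since
near $r=1$ we have $h=\eps r$ and $j$ is of contact type. The same holds for
the Hamiltonian~$\eps F$, which agrees with $H$ outside $\{r>1\}$. So the
complex in question is the Floer complex of~$\eps F$.

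We claim that $\partial_{\tau}F=dF(Z)$ is positive outside a compact set. On
the negative end this is clear. On $\{|z|\geq R+4\}$ it follows from
Proposition~\ref{prop:model}~(iii), because $|z|>|w|$ there. On
$\{r\geq 1,\ |z|\leq R+4\}$ the function $dF(Z)-r$ is bounded. This proves the
claim. Moreover, $F\to\infty$ as $\tau\to\infty$.

Consequently there is a function $F'$ on $\R\times M$ with
$\partial_{\tau}F'>0$ everywhere that equals $F$ for $\tau\leq 0$ and for
$\tau\gg 0$. By the argument used for~$\eps F$, the Hamiltonian $\eps F'$ has
no $1$-periodic orbits at all if $\eps$ is small.

The linear homotopies between $\eps F$ and $\eps F'$ are constant on the
negative end and outside a compact set. So the two maximum principles in the
proof of Lemma~\ref{lem:complex} hold outside a larger set. The energies of
continuation cylinders are of order~$\eps$, hence
Proposition~\ref{prop:compact} applies. The same is true for the usual homotopy
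between the composite continuation map and the identity. Thus the identity of
the Floer complex of $\eps F$ is chain homotopic to a map that factors through
the zero complex.
\end{proof}

\subsection{End of the proof}
By Lemma~\ref{lem:acyclic}, the projection $C\to C/C^0$ is a quasi-isomorphism.
By Lemma~\ref{lem:complex} it factors as
\[ C\longrightarrow C/D=C_{\Sigma}\longrightarrow
C_{\Sigma}/C^0_{\Sigma}=C/C^0.\]
So $H(C_{\Sigma})\to H(C_{\Sigma}/C^0_{\Sigma})$ is surjective. The long exact
sequence then shows that $H(C^0_{\Sigma})\to H(C_{\Sigma})$ is injective. This
contradicts \eqref{eqn:noninj} and proves Theorem~\ref{thm:main}.\qed

\section{Proof of Theorem~\ref{thm:disc}}
\label{section:disc}
Suppose that $\alpha$ has no contractible periodic Reeb orbit, so that
Proposition~\ref{prop:compact} holds for every~$E$. We construct a Lagrangian
Floer complex over~$\Z_2$, and show that its homology is both non-zero and
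zero.

\subsection{Two Lagrangian submanifolds}
Let $L$ be the given disc, and $\widehat{L}\subset\hS$ its conical extension.
For some $r_1>2$, to be specified in Section~\ref{section:displace}, attach a
Weinstein handle to $\{r\leq r_1\}$ along $\widehat{L}\cap\{r=r_1\}$, and
complete the result to a Liouville manifold~$\hS'$. (Enlarging the page and
extending the monodromy by the identity is a device also used in~\cite{bocr}.)
The core of the handle closes up $\widehat{L}\cap\{r\leq r_1\}$ to a Lagrangian
sphere~$S$. We count the new part of $\hS'$ as belonging to $\{r\geq r_1\}$.
Let $W$ be obtained from $X$ by replacing $\{r\geq r_1\}$ with the product of
this new part and~$\C$.

Since the preimage of $B$ in $\tS$ is connected, $\phi$ has a lift that is the
identity on $\{r\geq r_0\}$. The covering extends over the handle, because the
attaching sphere bounds a disc. Repeating the construction of $W$ with these
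lifted data gives a covering $\widetilde{W}\to W$.

Let $\gamma_0\subset\C$ be the smoothed boundary of the $(R+1)$-neighbourhood
of $[0,\infty)$, and let $\gamma_1=\{\re z=R+2\}$. These curves meet in the two
points
\[ z_0=R+2-\rmi(R+1),\qquad z_1=R+2+\rmi(R+1).\]
They bound a bigon that contains $\{|z|\leq R+1/2\}$ in its interior.

Let $\LL_0\subset W$ be the Lagrangian obtained by placing $S$ in the fibre
over $z_0$ and moving it along $\gamma_0$ by symplectic parallel transport.
This transport is trivial on $\{r>r_0\}$ and over $\{\re z>0\}$. Let $S_1$ be a
small Hamiltonian perturbation of $S$ that meets $S$ transversely in two points
and is transverse to the fibre of $\LL_0$ over~$z_1$. Put
$\LL_1=S_1\times\gamma_1$. Both Lagrangians are simply connected, hence exact.

Choose lifts $\widetilde{\LL}_0,\widetilde{\LL}_1\subset\widetilde{W}$ that are
close to each other over~$z_0$. Let $A=A_0\oplus A_1$ be generated by the
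points of $\LL_0\cap\LL_1$ that come from
$\widetilde{\LL}_0\cap\widetilde{\LL}_1$, with $A_i$ spanned by those
over~$z_i$. Thus $A_0$ is spanned by the two points of $S\cap S_1$.

\subsection{Holomorphic strips}
Choose compatible almost complex structures $J_t$ on $W$ that equal
$J_{\alpha}$ on the negative end and make $z$ holomorphic on
$\{|z|\geq R+1/2\}$. Near the fibres over $z_0$ and~$z_1$, and on the product
of the end of $\hS'$ with~$\C$, we require $J_t=j_t\oplus\rmi$, where $j_t$ is
generic and of contact type at infinity. We consider holomorphic strips $u$
with $u(s,i)\in\LL_i$, $i=0,1$. If one end of $u$ is a generator of~$A$, so is
the other, as one sees by lifting~$u$.

\begin{lem}
\label{lem:strips}
Either $z\circ u$ is constant, or $u$ has its input over $z_0$ and its output
over~$z_1$, and $z\circ u$ maps onto the bigon with degree one.
\end{lem}

\begin{proof}
Suppose that $z\circ u$ is not constant. Consider a point of modulus greater
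than $R+1/2$ that is not on $\gamma_0\cup\gamma_1$. Its preimages count
positively, and their number is the winding number of the boundary of
$z\circ u$ about it. This winding number vanishes outside the bigon. Inside, it
is $1$ if the ends are as stated, and $0$ or $-1$ otherwise. By the open
mapping theorem, applied near the boundary of the strip, some such point has a
preimage. So the ends are as stated. The open mapping theorem also shows that
the image misses the parts of $\gamma_0$ and $\gamma_1$ outside the bigon.
\end{proof}

By this lemma and the maximum principle on the end of~$\hS'$, all strips lie in
the union of the negative end and a compact set. So
Proposition~\ref{prop:compact} gives compactness up to breaking. Strips in a
fibre are regular: the normal part of the linearisation is the
Cauchy--Riemann operator with two constant transverse lines as boundary
conditions, which is invertible. All other strips pass through
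$\{R<|z|<R+1/2\}$, where we choose $J_t$ generically. We obtain a Floer
differential $d$ on~$A$.

The homology $H(A,d)$ is invariant under compactly supported Hamiltonian
isotopies of $\LL_1$ away from the negative end, with $\widetilde{\LL}_1$
carried along. Indeed, the winding number argument for large $|z|$ and the
maximum principle apply to continuation strips, and so does
Proposition~\ref{prop:compact}.

\begin{lem}
\label{lem:nonzero}
$H(A,d)\neq 0$.
\end{lem}

\begin{proof}
By Floer~\cite{floe89}, the Floer cohomology of $(S,S_1)$ in $\hS'$ is free of
rank one over $H^*(S_1;\Z_2)$. So its differential vanishes, and the two
generators can be labelled $e,m$ such that the class of a point sends $e$
to~$m$. This action counts parametrised strips with $u(0,1)$ equal to a generic
point of~$S_1$. With Lemma~\ref{lem:strips} we get $dA\subset A_1$.

By duality and Thom's theorem on mod~$2$ homology, there is a smooth map
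$\eta\co N\to\{r<r_0\}$ from a closed $n$-manifold that has odd intersection
number with~$L$. We may assume that it meets $S_1$ transversely in generic
points $y_1,\ldots,y_l$, with $l$ odd. Define a proper map
$\widehat{\eta}\co N\times\R\to W$ by $(x,\rho)\mapsto(\eta(x),\rho)\in
\hS\times\C$ for $\rho\geq R$, and by following the Liouville flow down the
negative half of $X$ for $\rho\leq R$. Smooth this map, and perturb it
generically away from~$\LL_1$. It misses $\LL_0$ and the fibres over $z_0$
and~$z_1$, and it meets $\LL_1$ transversely in the points $(y_i,R+2)$. These
points form the boundary of the union of rays
\[ \ell=\{y_1,\ldots,y_l\}\times\{z\in\gamma_1\co\im z\leq 0\}\subset\LL_1.\]

Define $\Theta\co A\to A$ by counting the isolated elements of two spaces:
\begin{itemize}
\item[(i)] parametrised strips $u$ with $u(0,1)\in\ell$;
\item[(ii)] triples $(u,t,x)$ with $t\in[0,1]$, $x\in N\times\R$ and
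$u(0,t)=\widehat{\eta}(x)$.
\end{itemize}
Both spaces have dimension $\mathrm{ind}(u)-n$. Their one-dimensional
components have ends given by broken strips. They also have boundary points,
which come from $\partial\ell$ in (i) and from $t=1$ in~(ii). In either case
these are the strips with $u(0,1)=(y_i,R+2)$ for some~$i$, so the two
contributions cancel. Hence $d\Theta=\Theta d$.

Strips with input in $A_1$ lie in the fibre over~$z_1$, which misses $\ell$
and~$\widehat{\eta}$. So $\Theta(A_1)=0$, and $d\Theta e=\Theta de=0$. The
fibre over $z_0$ misses $\widehat{\eta}$ and meets $\ell$ in
$y_1,\ldots,y_l$. Since $l$ is odd, $\Theta e\in m+A_1$. This cycle is not a
boundary, because $dA\subset A_1$.
\end{proof}

\subsection{Displacing the lifts}
\label{section:displace}
Let $b(r)$ be a smooth function that vanishes near $\{r\leq 1\}$ and equals $1$
on $\{r\geq 2\}$. Put $T_0=(2R+4)(R+1)\max|b'|$.

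Consider the points of $\widetilde{\LL}_0\cap\{r\leq 2\}$ that lie over the
product region of Proposition~\ref{prop:model}~(i). Their fibre coordinates lie
in a compact subset of the universal cover of~$\hS$. Enlarge the part of this
set in $\{r\geq 1\}$ by the Reeb flow of $\alpha_B$ for times $|t|\leq T_0$.
The resulting compact set $\mathcal K$ does not depend on~$r_1$.

Since $L$ is mobile, an isotopy moves the lift of $\widehat{L}$
off~$\mathcal K$. As $H^1(L,\partial L)=0$, this isotopy is generated by a
Hamiltonian on $\hS$ that is homogeneous at infinity. Cut it off so far out
that the trajectories ending in $\{r\leq 2\}$ are unchanged, and choose $r_1$
beyond its support. Preceding this by the small isotopy from $S_1$ to~$S$, we
obtain a compactly supported Hamiltonian $k_t$ on $\hS'$ whose time-$1$ map
moves the lift of $S_1$ off~$\mathcal K$.

Let $\chi\co\R\to[0,1]$ be compactly supported and equal to $1$ near
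$[-R-1,R+1]$, with $\max|\chi'|\cdot\max|k_t|<1$. Move $\LL_1$ by the time-$1$
flows of
\[ \chi(\im z)\,k_t\qquad\text{and then}\qquad
(2R+4)\,b(r)\,\chi(\im z)\im z.\]
The first flow keeps $\LL_1$ in the product region $\{\re z>R+1\}$, and the
second is supported in $\{r>1\}$. Only a compact part of $\LL_1$ is moved, so
both Hamiltonians may be cut off to have compact support.

Both flows preserve $\im z$, and $\LL_0$ lies in $\{|\im z|\leq R+1\}$. In that
region the first flow fixes $z$ and moves the fibre coordinates of
$\widetilde{\LL}_1$ off~$\mathcal K$. The second flow preserves~$r$. It carries
the points with $r\geq 2$ to $\{\re z=-R-2\}$, which misses~$\gamma_0$. For the
remaining points it changes the fibre coordinate only if $r>1$, and then by the
Reeb flow for a time at most $T_0$ in absolute value. By the definition
of~$\mathcal K$, these points miss $\widetilde{\LL}_0$ as well.

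The lifts are now disjoint, so $H(A,d)=0$. This contradicts
Lemma~\ref{lem:nonzero} and proves Theorem~\ref{thm:disc}.\qed

\section{Proof of Corollary~\ref{cor:cotangent}}
Since $n\geq 2$, the boundary of the universal cover of $D^*Q$ is connected. A
cotangent fibre meets the zero section once, and it can be moved along any path
in~$Q$. If $\pi_1(Q)$ is infinite, it is therefore mobile, and
Theorem~\ref{thm:disc} applies.

If $\pi_1(Q)$ is finite, lift the monodromy as in Section~\ref{section:disc}.
This gives a finite cover of $M$ with page $D^*\widetilde{Q}$. Contractible
orbits project to contractible orbits, so we may assume that $Q$ is simply
connected. We verify \eqref{eqn:star} over~$\Q$.

Viterbo's theorem, in the form proved by Abouzaid~\cite{abou15}, identifies
$SH^*(D^*Q)$ with the homology of the free loop space $LQ$ with coefficients in
a local system of rank one. The holonomy of this system along a loop in $LQ$ is
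the sign given by evaluating $w_2(Q)$ on the corresponding torus. The
isomorphism takes $\iota'$ to the inclusion of the constant loops, and $\Delta$
to the operator given by rotating loops.

If $w_2(Q)\neq 0$, then $w_2(Q)$ is non-zero on a sphere. So the local system
is non-trivial on the connected space~$LQ$, and the twisted $H_0$ vanishes.
Hence the class of a point lies in the kernel of~$\iota'$.

If $w_2(Q)=0$, the local system is trivial. By the rational Hurewicz theorem
there is a map $S^k\to Q$, $k\geq 2$, that is non-zero in $H_k(Q;\Q)$. Let
$x\in H_{k-1}(LS^k;\Q)$ be the class of a generator of $\pi_{k-1}(\Omega S^k)$.
Evaluation at the base point sends $\Delta x$ to $\pm[S^k]$. Since
$H_k(LS^k;\Q)$ is one-dimensional, $\pm\Delta x$ is the fundamental class of
the constant loops. Pushing this relation forward to $LQ$
gives~\eqref{eqn:star}. In both cases Theorem~\ref{thm:main} completes the
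proof.\qed

\section{Examples}
\label{section:examples}
In (1) to (5) the monodromy is arbitrary.

\vspace{1mm}

(1) Theorem~\ref{thm:main} contains the main theorem of~\cite{dgz14}. Suppose
that $B$ is a hypersurface of restricted contact type in
$\widehat{V}\times\C$, where $V$ is any Liouville domain. By Cieliebak's
splitting theorem, as used in~\cite{dgz14}, this includes the subcritical case.
If $B$ is disconnected, first translate its components apart in the
$\C$-direction; this changes the primitive near each of them by an exact form.

Change the primitive by an exact form away from~$B$, so that at infinity it
differs from the standard one by a closed form invariant under the Liouville
flow. A distant level set is then convex, and its contact structure is isotopic
to that of $\partial(V\times D^2)$. Replacing the region bounded by $B$ with
(a deformation of) $\Sigma$ gives a Liouville filling of
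$\partial(V\times D^2)$. Every such filling has vanishing symplectic cohomology
by Zhou~\cite[Theorem~1.1]{zhou-fill}. Viterbo's transfer map is a unital ring
homomorphism~\cite{ritt13}, so $SH^*(\Sigma)=0$ and \eqref{eqn:star} holds.

\vspace{1mm}

(2) Flexible Weinstein domains and their Liouville subdomains have vanishing
symplectic cohomology, see~\cite{musi18}. So every contact form on an open book
with such a page has a contractible periodic Reeb orbit.

\vspace{1mm}

(3) Let $\Sigma$ be obtained from a Liouville domain $\Sigma_0$ by attaching
subcritical handles. The transfer map $SH^*(\Sigma)\to SH^*(\Sigma_0)$ is an
isomorphism~\cite{ciel02}, compatible with restriction in ordinary cohomology.
Hence $\iota'$ annihilates the kernel of $H^*(\Sigma)\to H^*(\Sigma_0)$. This
kernel is non-zero if a single $1$-handle is attached to a
connected~$\Sigma_0$. Here the unit of $SH^*(\Sigma)$ need not die.

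\vspace{1mm}

(4) A dilation~\cite{seso12} is a solution of \eqref{eqn:star} with $b=1$. More
generally, a $k$-dilation~\cite{zhou-dil} shows that $1\otimes[\mathrm{pt}]$
lies in the kernel of~$\iota$. By those two papers, Theorem~\ref{thm:main}
applies to the Milnor fibres of the $A_m$-singularities for $n\geq 3$, and to
the Fermat hypersurfaces $\{z_0^k+\cdots+z_n^k=1\}$ with $k\leq n$.

\vspace{1mm}

(5) Theorem~\ref{thm:disc} applies to any plumbing of cotangent bundles in
which one of the zero sections, $Q$ say, has infinite fundamental group. Indeed,
$\pi_1(Q)$ injects into $\pi_1(\Sigma)$, and a cotangent fibre of $Q$ can be
moved along all paths that avoid the plumbing regions.

\vspace{1mm}

(6) The bound on the period is sharp. Take the unit ball in $\C^n$ as page,
with $\phi=\mathrm{id}$ and $K\geq 1/2$. Then $c(\Sigma)=\pi$, which is the
least period on the binding. Any other periodic orbit of $\alpha_0$ has period
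$\pi kr+2\pi lg(r)$ with integers $k\geq 0$ and $l\geq 1$, where $k=0$ occurs
only if $g(r)=K$. Since $g(r)\geq K(1-r)$, this period is at least~$\pi$.

\vspace{1mm}

(7) Some hypothesis on the page is necessary. The geodesic flow of a closed
manifold of non-positive curvature has no contractible periodic orbits, yet the
unit cotangent bundle has supporting open books. In dimension at least~$5$, our
results show that $\iota$ is injective over every field for each of their
pages. None of these pages is a cotangent disc bundle or of one of the types
(1) to~(5).

\end{document}
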